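\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Endol}{endol}
\newcommand{\Mod}{\text{-}\mathrm{Mod}}

\title{\bf On $\tau$-rigid generic modules and their bricks\\ over arbitrary algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $G$ be a $\tau$-rigid generic module over any finite-dimensional algebra over an algebraically closed field. We prove that $\End(G)$ splits over its radical and that its residue division algebra becomes a free skew field after adjoining finitely many free variables. The number of variables is given by an explicit formula. In particular, $G$ determines families of finite-dimensional bricks whose parameter spaces are, stably, those of tuples of matrices.
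\end{abstract}

\section{Introduction}

We fix an algebraically closed field $k$ and a finite-dimensional $k$-algebra $\Lambda$, of any representation type. Modules are left modules, $D=\Hom_k(-,k)$, and unadorned tensor products are taken over $k$. A module $G$ is \emph{endofinite} if its length $\Endol(G)$ over $\End_\Lambda(G)$ is finite. It is \emph{generic} if it is also indecomposable and infinite-dimensional. It is a \emph{brick} if $\End_\Lambda(G)$ is a division algebra.

Generic modules are the generic points of families of finite-dimensional modules. For tame algebras, this rests on the following result of \cite{CB1}.

\begin{theorem}[Crawley-Boevey]\label{T:CB}
Let $G$ be a generic module over a tame algebra $\Lambda$. Then $\End_\Lambda(G)$ is the direct sum of its radical and a subalgebra isomorphic to $k(x)$.
\end{theorem}

Building on it, Bautista, P\'erez and Salmer\'on showed in \cite{BPS} that a generic module over a tame algebra is a brick exactly when almost all members of its one-parameter family are bricks. Schlegel has since extended the $\tau$-tilting theory of \cite{AIR} to infinite-dimensional modules. He calls $G$ \emph{$\tau$-rigid} if no non-zero morphism $G\to\tau G$ has finite-dimensional image. He proves that, over a tame algebra, the dual condition singles out the generic bricks among the generic modules, see \cite[Theorem E]{Sl}.

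Over wild algebras, nothing like (\ref{T:CB}) holds for all generic modules. Every finitely generated division algebra is the endomorphism ring of an endofinite brick over some generalized Kronecker algebra. We will show that, for $\tau$-rigid generic modules, there is a version of (\ref{T:CB}) valid for every algebra. The place of $k(x)$ is taken by the free skew fields $F_r$ on $r$ variables, among which $F_1=k(x)$. We write $K\circ F_m$ for the skew field obtained by freely adjoining $m$ variables to a division algebra $K$, see (\ref{R:fields}). We call $K$ \emph{stably free} if $K\circ F_m\cong F_r$ for some $m$ and $r$.

Given a generic module $G$, put $E=\End_\Lambda(G)$ and
$$K=(E/\rad E)^{op},\qquad B=G/(\rad E)G.$$
Thus $B$ is a $\Lambda$-$K$-bimodule, finite-dimensional over the division algebra $K$. The \emph{$g$-vector} of $G$ is the additive function $g$ on finite-dimensional modules whose value at a simple module $S$ is
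$$g(S)=\mathrm{length}_E\,(DS\otimes_\Lambda G)-\mathrm{length}_E\,\Tor_1^\Lambda(DS,G).$$
There are unique finitely generated projectives $Q_0$ and $Q_1$, without common non-zero summands, such that $g(Y)=\dim\Hom_\Lambda(Q_0,Y)-\dim\Hom_\Lambda(Q_1,Y)$ for all $Y$. We define $g(B)$ by the same formula, with dimensions taken over $K$, and we put
$$r=\dim_k\Hom_\Lambda(Q_1,Q_0),\qquad \rho=1-g(B).$$
Here is our main result.

\begin{theorem}\label{T:main}
Let $G$ be a $\tau$-rigid generic module over a finite-dimensional algebra $\Lambda$. Then $B$ is a generic brick with $\End_\Lambda(B)^{op}=K$, and:
\begin{enumerate}
\item $K$ is stably free. More precisely, $K\circ F_{r-\rho}\cong F_r$.
\item $\End_\Lambda(G)$ is the direct sum of its radical and a subalgebra isomorphic to $K^{op}$.
\item Either $\rho=1$ and $K\cong k(x)$, or $\rho\geq2$ and $K$ is not commutative.
\end{enumerate}
\end{theorem}

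For instance, take the Kronecker algebra with $s\geq2$ arrows, with $Q_1$ the simple projective and $Q_0$ the other indecomposable projective. Here $r=s$, the brick $B$ has dimension vector $(1,s-1)$, and $\rho=s-1$.

The theorem has the following consequence for finite-dimensional modules. It corresponds to the passage, in \cite{BPS}, from a generic brick to a one-parameter family of bricks. We denote by $M_N$ the space of $N\times N$ matrices over $k$, and by $\Rep_N(\Gamma)$ the variety of algebra morphisms $\Gamma\to M_N$.

\begin{theorem}\label{T:families}
In the situation of (\ref{T:main}), there are a finitely generated subalgebra $\Gamma$ of $K$ and a $\Lambda$-$\Gamma$-bimodule $\mathcal B$, free of finite rank over $\Gamma$, such that $\mathcal B\otimes_\Gamma K\cong B$ and:
\begin{enumerate}
\item The functor $\mathcal B\otimes_\Gamma-:\Gamma\Mod\to\Lambda\Mod$ is full and faithful.
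\item For all large $N$, there is an irreducible component $R_N$ of $\Rep_N(\Gamma)$ such that $R_N\times M_N^{\,r-\rho}$ is $GL_N$-equivariantly birational to $M_N^{\,r}$.
\item If $\rho=1$, then $\Gamma\cong k[x]_h$ for some polynomial $h$. If $\rho\geq2$ and $N$ is a large prime, the general points of $R_N$ give bricks of dimension $N\Endol(B)$, which depend on $(\rho-1)N^2+1$ parameters.
\end{enumerate}
\end{theorem}

These results apply to many algebras. Recall that $\Lambda$ is \emph{$E$-infinite} if some lattice point lies outside its $\tau$-tilting fan.

\begin{corollary}\label{C:main}
The algebra $\Lambda$ is $E$-infinite if and only if it has a $\tau$-rigid generic module. In this case, it has a generic brick with stably free endomorphism ring.
\end{corollary}

With (\ref{T:families}), this recovers the fact, due to Mousavand and Paquette \cite{MP}, that an $E$-infinite algebra has infinitely many bricks of the same dimension. We do not settle the second brick-Brauer-Thrall conjecture, which predicts such a family for every algebra with infinitely many bricks. Nor do we know whether $K$ is always free, rather than stably free.

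The closest earlier results concern path algebras. Le Bruyn and Schofield proved that the moduli space of a Schur root is stably birational to a space of matrix tuples up to conjugation \cite{LS}. Schofield removed the word ``stably'', and asked for a noncommutative version in terms of free algebras \cite[\S1]{S2}. Theorem (\ref{T:main}) is a stable noncommutative statement of this kind, with arbitrary relations allowed.

The proof has two steps. We first realize a direct sum of copies of $G$ as the cokernel of a morphism from $Q_1$ to $Q_0$ whose coordinates are free variables. This embeds $K$ into $F_r$. An embedding is not enough, because L\"uroth's theorem fails for free skew fields: they even contain function fields of elliptic curves, see \cite{DV} and \cite{V}. In the second step we rebuild $F_r$ from $K$. We choose a generic map $Q_0\to B$, and then a generic map from $Q_1$ to its kernel. Both choices are made in one-sided vector spaces, so they only add free variables to $K$. The resulting presentation is again generic, and it determines $B$.

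This construction is a noncommutative form of the incidence variety used in \cite[\S2]{MP}. The passage from $G$ to $B$ imitates the correspondence of Demonet, Iyama and Jasso \cite{DIJ}.

\section{Free skew fields}

We collect the facts about free skew fields that we need. Given a $k$-algebra $A$, we write $A\langle w_1,\dots,w_m\rangle$ for its coproduct over $k$ with the free algebra on the $w_j$. So the variables commute with $k$, but not with $A$. We write $A_\sigma$ for the algebra obtained by universally inverting a square matrix $\sigma$ over $A$. An $n\times n$ matrix is \emph{full} if it is not a product of an $n\times(n-1)$ and an $(n-1)\times n$ matrix.

\begin{remark}\label{R:fields}
Let $K$ be a division $k$-algebra. The ring $H=K\langle w_1,\dots,w_m\rangle$ is a free ideal ring. By universally inverting all full matrices over $H$, we obtain a division algebra $K\circ F_m$, which is generated by $H$ as a division algebra, see \cite[\S2.6 and \S7.5]{C3}. It is the direct limit of the rings $H_\sigma$, with $\sigma$ full. By definition, $F_m=k\circ F_m$. We use the following properties.
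\begin{enumerate}
\item Suppose there is a morphism from $H_\sigma$ to a division ring $\Delta$. Then $\sigma$ is full, and every square matrix over $H_\sigma$ which becomes invertible over $\Delta$ becomes invertible over $K\circ F_m$. Indeed, by Cramer's rule \cite[\S7.1]{C3}, such a matrix is stably associated to a square matrix over $H$. The latter is invertible over $\Delta$, so it is full.
\item If $K$ has centre $k$ and infinite dimension over $k$, then for every full $\sigma$ there is a morphism $H_\sigma\to K$ which is the identity on $K$. This is Cohn's specialization lemma \cite[\S6.2]{C2}.
\item The centralizer of a non-scalar element of $F_r$ is commutative \cite{C1}, and it is finitely generated of transcendence degree one over $k$ \cite[Theorem 11.6]{S1}. Hence a division subalgebra $K\neq k$ of $F_r$ is either the function field of a curve, or it is noncommutative with centre $k$.
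\end{enumerate}
\end{remark}

\begin{remark}\label{R:evaluation}
Write $k\langle x\rangle=k\langle x_1,\dots,x_r\rangle$, and let $\sigma$ be a full matrix over it. For all large $N$, the open set
$$Y_N(\sigma)=\{X\in M_N^{\,r}\mid \sigma(X)\text{ is invertible}\}$$
is non-empty. This follows from \cite{DM}, after linearizing $\sigma$.

By Amitsur's theorem, $r$ generic $N\times N$ matrices generate a division algebra $\Delta_N$, of degree $N$ over its centre when $r\geq2$. For large $N$, we get a morphism $k\langle x\rangle_\sigma\to\Delta_N$. By (\ref{R:fields})(1), it kills every element which is zero in $F_r$. So evaluation at any $X\in Y_N(\sigma)$ is well defined on the image of $k\langle x\rangle_\sigma$ in $F_r$. Every finitely generated subalgebra of $F_r$ lies in such an image.
\end{remark}

The next lemma plays the part of the convolution lemma of \cite{BPS}. Elements of $F_r$ act on $F_r$ by left multiplication.

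\begin{lemma}\label{L:convolution}
Given $h_1,\dots,h_r\in\End_k(F_r)$, there is some $h\in\End_k(F_r)$ such that $h_t=hx_t-x_th$ for all $t$.
\end{lemma}

\begin{proof}
Let $x_t$ act on $F_r\oplus F_r$ by $\left(\begin{smallmatrix}x_t&h_t\\0&x_t\end{smallmatrix}\right)$. This is an extension of $k\langle x\rangle$-modules. Full matrices act invertibly on its end terms, so they do on its middle term. Hence it is an extension of $F_r$-vector spaces, and it splits. A section has the form $a\mapsto(h(a),a)$, and its linearity says that $x_th+h_t=hx_t$.
\end{proof}

\section{Generic presentations}

Our statements are invariant under Morita equivalence, so we assume that $\Lambda$ is basic.

\begin{remark}\label{R:endofinite}
We recall some standard facts from \cite[\S4]{CB2} and \cite[\S4.4]{P}. An endofinite module is a direct sum of copies of finitely many indecomposable endofinite modules. If $G$ is indecomposable and endofinite, then:
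\begin{enumerate}
\item $\End_\Lambda(G)$ is local, with nilpotent radical.
\item The direct sum $G^{(I)}$ is a direct summand of the product $G^I$, for every set $I$.
\item The direct sums of copies of $G$ form a definable subcategory. That is, $M$ is such a sum provided that $u\otimes_\Lambda M$ is injective for every morphism $u$ of finite-dimensional right modules such that $u\otimes_\Lambda G$ is injective.
\end{enumerate}
\end{remark}

\begin{definition}
A morphism $p:P_1\to P_0$ of projective modules, with cokernel $M$, is called \emph{rigid} if $\Hom_\Lambda(p,Y)$ is surjective for each finite-dimensional module $Y$ generated by $M$.
\end{definition}

\begin{remark}\label{R:rigid}
If $p$ is a minimal presentation, $\tau M$ is by definition the kernel of $D\Lambda\otimes_\Lambda p$. For finite-dimensional $Y$, the space $\Hom_\Lambda(Y,\tau M)$ is then the kernel of $DY\otimes_\Lambda p$, and the dual of this map is $\Hom_\Lambda(p,Y)$. So $M$ is $\tau$-rigid if and only if its minimal presentation is rigid. Direct summands of rigid morphisms are rigid. Hence every direct summand of the cokernel of a rigid morphism is $\tau$-rigid.

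For finitely generated projectives, the rigid morphisms are the two-term presilting complexes. The lattice points of the $\tau$-tilting fan are their classes $[P_0]-[P_1]$.
\end{remark}

Formulas like the next one are known for general representations \cite{CB3} and for finite-dimensional rigid presentations \cite{F}.

\begin{lemma}\label{L:character}
Let $p:P_1\to P_0$ be rigid, with cokernel $M$, and let a ring $A$ act on $p$ by endomorphisms. Suppose that $DY\otimes_\Lambda P_0$ and $DY\otimes_\Lambda P_1$ have finite length over $A$ for all finite-dimensional $Y$. Let $g(Y)$ be the first length minus the second. Then
$$\mathrm{length}_A(DY\otimes_\Lambda M)=\max\{g(U)\mid U\text{ is a submodule of }Y\}.$$
\end{lemma}

\begin{proof}
For each submodule $U$, we have a surjection $DY\otimes_\Lambda M\to DU\otimes_\Lambda M$ and an exact sequence
$$DU\otimes_\Lambda P_1\longrightarrow DU\otimes_\Lambda P_0\longrightarrow DU\otimes_\Lambda M\longrightarrow0.$$
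So the length in question is at least $g(U)$. Now let $U$ be the trace of $M$ in $Y$. Then $\Hom_\Lambda(M,U)=\Hom_\Lambda(M,Y)$, so the surjection is bijective. Since $p$ is rigid, the first map of the sequence is injective. Thus we have equality for this $U$.
\end{proof}

\begin{notation}\label{N:generic}
Let $Q_0$ and $Q_1$ be finitely generated projectives, and let $v_1,\dots,v_r$ be a basis of $V=\Hom_\Lambda(Q_1,Q_0)$. Write $F=F_r$. The \emph{generic presentation} is the morphism of $\Lambda$-$F$-bimodules
$$p=\sum_tv_t\otimes x_t:Q_1\otimes F\longrightarrow Q_0\otimes F.$$
It is a noncommutative version of the general presentations of \cite{DF}. Its cokernel $M$ is finite-dimensional over $F$, hence endofinite.
\end{notation}

\begin{lemma}\label{L:rigid}
The map $\Hom_\Lambda(p,X)$ is surjective for every quotient $X$ of a product of copies of $M$. In particular, $\Ext^1_\Lambda(M,X)=0$ for such $X$, and $p$ is rigid.
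\end{lemma}

\begin{proof}
The modules $X$ with $\Hom_\Lambda(p,X)$ surjective are closed under products and quotients, so we may take $X=M$. Let $\varepsilon:Q_0\otimes F\to M$ be the projection. Any $\Lambda$-morphism $Q_1\otimes F\to M$ has the form $\varepsilon f$, with
$$f=\sum_tv_t\otimes h_t\in V\otimes\End_k(F)=\Hom_\Lambda(Q_1\otimes F,Q_0\otimes F).$$
With $h$ as in (\ref{L:convolution}), we get $f=(1\otimes h)p-p(1\otimes h)$. Hence $\varepsilon f=\varepsilon(1\otimes h)p$.
\end{proof}

From now on, $G$ is a $\tau$-rigid generic module, and $E$, $K$, $B$, $g$, $Q_0$, $Q_1$ are as in the introduction. We put $J=\rad E$, and we apply (\ref{N:generic}) to these projectives.

\begin{proposition}\label{P:isotypic}
We have $M\cong G^{(I)}$ for some non-empty set $I$, and $\dim_FM=\Endol(G)$.
\end{proposition}

\begin{proof}
Let $P_1\to P_0$ be a minimal presentation of $G$, and let $A$ be its endomorphism ring, which maps onto $E$. For a simple module $S$ and $j\in\{0,1\}$, minimality gives $DS\otimes_\Lambda P_j\cong\Tor^\Lambda_j(DS,G)$. This is an $E$-subquotient of a finite power of $G$, so it has finite length. Thus (\ref{L:character}) applies to this presentation, and the function appearing there is the $g$-vector of $G$. By (\ref{L:rigid}), it also applies to $p$, with the action of $F$ and with the same function $g$. Therefore
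$$\chi(Z):=\mathrm{length}_E(Z\otimes_\Lambda G)=\dim_F(Z\otimes_\Lambda M)$$
for every finite-dimensional right module $Z$. Taking $Z=\Lambda$ gives the last assertion.

For a morphism $u:Z\to Z'$ of such modules, the kernels of $u\otimes_\Lambda G$ and $u\otimes_\Lambda M$ both have length $\chi(Z)-\chi(Z')+\chi(\Coker u)$. So the first assertion follows from (\ref{R:endofinite})(3).
\end{proof}

\section{Recovering the free skew field from the brick}

\begin{lemma}\label{L:brick}
The following holds.
\begin{enumerate}
\item Every morphism from $G$ to a direct sum of copies of $B$ vanishes on $JG$.
\item $B$ is a generic brick with $\End_\Lambda(B)^{op}=K$, and $K\neq k$.
\item The functor $B\otimes_K-:K\Mod\to\Lambda\Mod$ is full and faithful.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $J$ is nilpotent, $B\neq0$. The module $JG$ is a quotient of $G^{(J)}$. By (\ref{R:endofinite})(2) and (\ref{P:isotypic}), it is a quotient of a product of copies of $M$. So $\Ext^1_\Lambda(G,JG)=0$, by (\ref{L:rigid}). Hence each morphism $G\to B$ lifts to an element of $E$, and this element preserves $JG$. This proves (1), and shows that $\End_\Lambda(B)=E/J$.

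The module $G$ has a finite filtration whose factors are one-dimensional over $K$. As $G$ is infinite-dimensional over $k$, so are $K$ and $B$. This gives (2).

The components of a morphism $B^{(I')}\to B^{(I'')}$ are elements of $K$. The non-zero ones are injective, so each column has only finitely many of them. This gives (3).
\end{proof}

Put $d=\dim_KB$. If $U$ is an $E$-submodule of $G$, then $U^{(I)}$ is stable under all endomorphisms of $M=G^{(I)}$, since their components lie in $E$. In particular, $U^{(I)}$ is an $F$-subspace. Hence
$$\overline M:=M/(JG)^{(I)}\cong B^{(I)}$$
is a $\Lambda$-$F$-bimodule.

\begin{lemma}\label{L:line}
We have $\overline M\cong B\otimes_KW$, for a $K$-$F$-bimodule $W$ with $\dim_FW=1$.
\end{lemma}

\begin{proof}
The bimodule $W$ exists by (\ref{L:brick})(3). Choose a composition series of $G$ over $E$ passing through $JG$. It gives a strict chain of $F$-subspaces of $M$, whose length is $\Endol(G)=\dim_FM$. So all its factors have dimension one. Therefore $d=\dim_F\overline M=d\dim_FW$.
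\end{proof}

\begin{notation}\label{N:equations}
Choose bases $\pi_1,\dots,\pi_a$ of $\Hom_\Lambda(Q_0,B)$ and $\eta_1,\dots,\eta_b$ of $\Hom_\Lambda(Q_1,B)$, as right $K$-vector spaces. Thus $a-b=g(B)$. Write
$$\pi_sv_t=\sum_u\eta_u\kappa_{ust},\qquad\text{with }\kappa_{ust}\in K.$$
Let $L$ be a division algebra containing $K$. The $\Lambda$-$L$-bimodule morphisms $Q_0\otimes L\to B\otimes_KL$ correspond bijectively to the tuples $z\in L^a$, through
$$\pi(z):q\otimes l\longmapsto\sum_s\pi_s(q)\otimes z_sl.$$
Let $C(z)$ be the $b\times r$ matrix with entries $C(z)_{ut}=\sum_s\kappa_{ust}z_s$. It is the matrix of the right $L$-linear map
$$\Hom_\Lambda(Q_1,\pi(z)):V\otimes L\longrightarrow\Hom_\Lambda(Q_1,B)\otimes_KL.$$
So, for a column $\xi\in L^r$, we have
\begin{equation}\tag{$*$}
\pi(z)\circ\sum_tv_t\otimes\xi_t=0\quad\text{if and only if}\quad C(z)\xi=0.
\end{equation}
\end{notation}

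\begin{proposition}\label{P:free}
There is an isomorphism $F\cong K\circ F_m$, where $m=r-1+g(B)$.
\end{proposition}

\begin{proof}
\emph{Step 1: A solution of $(*)$ over $F$.}
A basis vector of $W$ determines an embedding $K\subseteq F$ and an isomorphism $\overline M\cong B\otimes_KF$. The projection $Q_0\otimes F\to\overline M$ is then $\pi(z^0)$, for some non-zero $z^0\in F^a$. Changing the basis vector multiplies $z^0$ on the left by an arbitrary non-zero element of $F$. So, after reordering the $\pi_s$, we may assume that $z^0_1=1$.

Since $\pi(z^0)p=0$, we have $C(z^0)x=0$, where $x$ is the column of free generators of $F$. Since $\pi(z^0)$ is surjective and $Q_1$ is projective, the columns of $C(z^0)$ span $F^b$. After reordering the $v_t$, we can write $C=(C'\,|\,C'')$, with $C'(z^0)$ an invertible $b\times b$ matrix. Splitting $x$ accordingly into $x'$ and $x''$, we get
$$x'=-C'(z^0)^{-1}C''(z^0)x''.$$

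\emph{Step 2: The generic solution of $(*)$ over $K$.}
Take new variables $z_2,\dots,z_a$ and $y_1,\dots,y_{r-b}$, and put $z_1=1$. There are $(a-1)+(r-b)=m$ variables. Let $H=K\langle z_2,\dots,z_a,y_1,\dots,y_{r-b}\rangle$, let $L=K\circ F_m$ be the corresponding division algebra, and let $H'=H_{C'(z)}$. We have algebra morphisms
$$k\langle x\rangle\xrightarrow{\ \psi\ }H'\xrightarrow{\ \varphi\ }F,$$
defined as follows. The map $\varphi$ is the inclusion on $K$, and $\varphi(z)=z^0$, $\varphi(y)=x''$. The map $\psi$ is given by
$$\psi(x')=-C'(z)^{-1}C''(z)y,\qquad\psi(x'')=y.$$
By Step 1, $\varphi\psi$ is the inclusion of $k\langle x\rangle$ in $F$.

Let $\sigma$ be a full matrix over $k\langle x\rangle$. Then $\psi(\sigma)$ becomes invertible under $\varphi$. By (\ref{R:fields})(1), there is a canonical morphism $H'\to L$, and $\psi(\sigma)$ is invertible over $L$. Hence $\psi$ induces an embedding $\iota:F\to L$. By construction, $C(z)\iota(x)=0$.

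\medskip
\emph{Step 3: The embedding $\iota$ is surjective.}
Regard $L$ as a left $F$-module through $\iota$. By $(*)$, the map $\pi(z)$ factors through the cokernel $M\otimes_FL$ of $p\otimes_FL$. As a $\Lambda$-module, this cokernel is a direct sum of copies of $M$. By (\ref{L:brick})(1), $\pi(z)$ factors further through
$$\overline M\otimes_FL=B\otimes_K{}_\iota L,$$
where ${}_\iota L$ denotes $L$ with $K$ acting through $\iota$. We obtain a morphism of $\Lambda$-$L$-bimodules $B\otimes_K{}_\iota L\to B\otimes_KL$. By (\ref{L:brick})(3), it is induced by a morphism of $K$-$L$-bimodules ${}_\iota L\to L$, which is left multiplication by some $c\in L$. This means that
$$c\,\iota(\kappa)=\kappa\,c\quad\text{for }\kappa\in K,\qquad\text{and}\qquad c\,\iota(z^0_s)=z_s\quad\text{for }1\leq s\leq a.$$
The case $s=1$ gives $c=1$. So the division algebra $\iota(F)$ contains $K$ and all the $z_s$. It also contains $y=\iota(x'')$. These elements generate $L$, so $\iota(F)=L$.
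\end{proof}

\section{Realizations and families of bricks}

We identify $F$ with $K\circ F_m$, and we call $w_1,\dots,w_m$ the variables adjoined to $K$. Notice that $m=r-\rho$.

A $K$-basis of $B$ gives an algebra morphism $\Lambda\to M_d(K)$. By (\ref{L:brick})(3), it is a ring epimorphism, as in \cite{R}. Let $\Gamma_0\subseteq K$ be the finitely generated algebra generated by the entries of the matrices in its image. A subalgebra $\Gamma\subseteq K$ will be called \emph{admissible} if it arises from $\Gamma_0$ by adjoining, finitely many times, the inverse of a non-zero element. For such $\Gamma$, we have the $\Lambda$-$\Gamma$-bimodule $\mathcal B=\Gamma^d$, with $\mathcal B\otimes_\Gamma K\cong B$.

\begin{lemma}\label{L:epi}
The algebra $K$ is the directed union of its admissible subalgebras. If $\Gamma$ is admissible and large enough, then $\mathcal B\otimes_\Gamma-$ is full and faithful.
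\end{lemma}

\begin{proof}
The union is a division algebra $K'$, and $B\cong(K')^d\otimes_{K'}K$. Since $B$ is indecomposable, $K'=K$.

The matrix units satisfy $e_{ij}\otimes1=1\otimes e_{ij}$ in $M_d(K)\otimes_\Lambda M_d(K)$. So they do in $M_d(\Gamma)\otimes_\Lambda M_d(\Gamma)$, for large $\Gamma$. The elements $u\in M_d(\Gamma)$ with $u\otimes1=1\otimes u$ form a subalgebra which is closed under existing inverses. It contains the matrix units and the image of $\Lambda$. Hence it contains $M_d(\Gamma_0)$, and then all of $M_d(\Gamma)$. So $\Lambda\to M_d(\Gamma)$ is a ring epimorphism, and the claim follows.
\end{proof}

\begin{proposition}\label{P:birational}
Let $\Gamma$ be admissible and large enough. Then there is a full matrix $\sigma'$ over $k\langle x\rangle$ such that evaluation defines $GL_N$-equivariant open embeddings
$$Y_N(\sigma')\longrightarrow\Rep_N(\Gamma)\times M_N^{\,m}$$
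for all large $N$. The closure of the image is $R_N\times M_N^{\,m}$, where $R_N$ is an irreducible component of $\Rep_N(\Gamma)$ of dimension $\rho N^2$.
\end{proposition}

\begin{proof}
Choose a full $\sigma$ such that the image of $k\langle x\rangle_\sigma$ in $F$ contains $\Gamma_0$ and the $w_j$. The algebra $F=K\circ F_m$ is the direct limit of the algebras $T=\Gamma\langle w\rangle_\theta$, where $\Gamma$ is admissible and $\theta$ is a square matrix which becomes invertible over $F$. Since $k\langle x\rangle_\sigma$ is finitely presented, its morphism to $F$ factors through some $\beta:k\langle x\rangle_\sigma\to T$. Going further in the direct system, we can arrange that the image of $\beta$ contains the generators of $\Gamma_0$ and the $w_j$. Both properties persist when $\Gamma$ is enlarged.

A representation of $T$ is determined by its values on $\Gamma_0$ and on the $w_j$. So the morphism $\beta^*:\Rep_N(T)\to M_N^{\,r}$ is injective. Moreover, $\Rep_N(T)$ is open in $\Rep_N(\Gamma)\times M_N^{\,m}$.

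The image of $T$ in $F$ is finitely generated. By (\ref{R:evaluation}), for a suitable full $\sigma'$, evaluation gives a morphism $\alpha:Y_N(\sigma')\to\Rep_N(T)$, and $\beta^*\alpha$ is the identity. As $\beta^*$ is injective, $\alpha$ is an isomorphism onto the open set $(\beta^*)^{-1}(Y_N(\sigma'))$. This set is irreducible of dimension $rN^2$. So its closure is a component $R_N\times M_N^{\,m}$, and $\dim R_N=(r-m)N^2$.
\end{proof}

\begin{proposition}\label{P:commutative}
If $K$ is commutative, then $K\cong k(x)$ and $\rho=1$.
\end{proposition}

\begin{proof}
By (\ref{R:fields})(3), $K$ is the function field of a smooth projective curve $\mathcal C$. After inverting one more element, we may assume that $\Gamma$ is the coordinate ring of an affine open subset of $\mathcal C$. Each indecomposable finite-dimensional $\Gamma$-module is a degeneration of a sum of pairwise non-isomorphic simple modules. So $\Rep_N(\Gamma)$ is irreducible, of dimension $(N^2-N)+N=N^2$. Hence it equals $R_N$, and $\rho=1$.

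Taking supports gives a dominant morphism from $R_N$ to the symmetric power $\mathcal C^{(N)}$. So, by (\ref{P:birational}), $\mathcal C^{(N)}$ is unirational for large $N$. Then its Abel map to the Jacobian of $\mathcal C$ is constant, and $\mathcal C$ has genus zero.
\end{proof}

\begin{proposition}\label{P:noncommutative}
Assume that $K$ is not commutative, and let $\Gamma$ be large enough. For every large prime $N$, the general point of $R_N$ is a simple $\Gamma$-module, and these modules depend on $(\rho-1)N^2+1$ parameters. Moreover, $\rho\geq2$.
\end{proposition}

\begin{proof}
We may assume that some commutator $\kappa\kappa'-\kappa'\kappa$ of elements of $\Gamma$ is invertible in $\Gamma$. Then the image of $\Gamma$ in $\Delta_N$ is not commutative. Since $\Delta_N$ has prime degree, all its proper subalgebras containing its centre are commutative. So the image of $\Gamma$ spans $\Delta_N$ over its centre. It follows that, for general $X\in Y_N(\sigma')$, evaluation at $X$ maps $\Gamma$ onto $M_N$. Thus the general point of $R_N$ is simple. Its orbit is closed, of dimension $N^2-1$, and therefore
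$$\dim R_N/\!\!/GL_N=(\rho-1)N^2+1.$$
In particular, $\rho\geq1$.

Suppose that $\rho=1$, so that these quotients are curves. Take a large prime $N'$ and a prime $N\geq3N'$. The set $Y_N(\sigma')$ contains the block diagonal tuples with two blocks in $Y_{N'}(\sigma')$ and one in $Y_{N-2N'}(\sigma')$. So $R_N$ contains modules $S_1\oplus S_2\oplus Z$, where $Z$ is fixed and $S_1$, $S_2$ are arbitrary general points of $R_{N'}$. By the Jordan-H\"older theorem, they give a two-dimensional subset of $R_N/\!\!/GL_N$. This is a contradiction.
\end{proof}

\section{Splitting and proof of the main theorems}

For a $k$-algebra $A$, put $A^e=A\otimes A^{op}$, and let $\Omega_A$ be the kernel of the multiplication $A\otimes A\to A$. This $A^e$-module represents the $k$-derivations of $A$.

\begin{proposition}\label{P:splitting}
The projection $E\to E/J$ has a section which is a morphism of $k$-algebras.
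\end{proposition}

\begin{proof}
If $K\cong k(x)$, lift $x$ to any element of $E$. Non-zero polynomials in this element are units, since $E$ is local. This gives a section.

Otherwise, $K$ is noncommutative with centre $k$, by (\ref{P:commutative}) and (\ref{R:fields})(3). We show that $\Omega_K$ is projective. Derivations with values in an $F$-bimodule extend uniquely when matrices are universally inverted. So the two descriptions of $F$, as $F_r$ and as $K\circ F_m$, give
$$(F^e)^r\cong\Omega_F\cong(F^e\otimes_{K^e}\Omega_K)\oplus(F^e)^m.$$
Thus $F^e\otimes_{K^e}\Omega_K$ is finitely generated and projective. Since $F^e$ is a non-zero free right $K^e$-module, $\Omega_K$ is finitely presented.

Let $\mu$ be a presentation matrix of $\Omega_K$. Its cokernel over $F^e$ is projective, so $\mu\nu\mu=\mu$ for some matrix $\nu$ over $F^e$. Now $F^e$ is the direct limit of the rings $(H_\theta)^e$, where $H=K\langle w\rangle$ and $\theta$ is full. So the equation $\mu\nu\mu=\mu$ has a solution over one of them. By (\ref{R:fields})(2), there is a retraction $H_\theta\to K$, which gives a solution over $K^e$. Hence $\Omega_K$ is projective.

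Consequently, the second Hochschild cohomology of $K$ vanishes for all coefficients. So any algebra morphism from $K$ lifts along a surjection whose kernel has square zero. Since $J$ is nilpotent, the identity of $K$ lifts, step by step, to a morphism $K\to E^{op}$.
\end{proof}

\noindent{\bf Proof of Theorem (\ref{T:main}):}
The assertion about $B$ is (\ref{L:brick})(2). Item (1) is (\ref{P:free}), since $m=r-\rho$. Item (2) is (\ref{P:splitting}), and item (3) follows from (\ref{P:commutative}) and (\ref{P:noncommutative}).
\hfill$\square$

\medskip
\noindent{\bf Proof of Theorem (\ref{T:families}):}
Take $\Gamma$ admissible and large enough. Items (1) and (2) are (\ref{L:epi}) and (\ref{P:birational}). If $\rho=1$, we may assume that $k[x]\subseteq\Gamma\subseteq k(x)$. As $\Gamma$ is finitely generated, it equals some $k[x]_h$. If $\rho\geq2$, apply (\ref{P:noncommutative}). By (1), non-isomorphic simple $\Gamma$-modules of dimension $N$ give non-isomorphic bricks of dimension $Nd$.
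\hfill$\square$

\medskip
\noindent{\bf Proof of Corollary (\ref{C:main}):}
Let $G$ be a $\tau$-rigid generic module. Suppose that its $g$-vector is the class of a rigid morphism $q$ between finitely generated projectives. Apply (\ref{L:character}) to $q$, with $A=k$. The argument of (\ref{P:isotypic}) shows that $\Coker q$ is a non-zero direct sum of copies of $G$. This is impossible, since $\Coker q$ is finite-dimensional. So $\Lambda$ is $E$-infinite.

Conversely, take $[Q_0]-[Q_1]$ outside the $\tau$-tilting fan, and form $p$ and $M$ as in (\ref{N:generic}). By (\ref{L:rigid}) and (\ref{R:rigid}), the indecomposable summands of $M$ are endofinite and $\tau$-rigid. We claim that one of them is infinite-dimensional.

If not, let $X$ be the direct sum of representatives of these finitely many summands, and put $A=\End_\Lambda(X)^{op}$. The $A$-$F$-bimodule $\Hom_\Lambda(X,M)$ is projective over $A$ and finite-dimensional over $F$. Lifting an $F$-basis of its top, we get a bimodule morphism $P\otimes F\to\Hom_\Lambda(X,M)$, with $P$ a finitely generated projective $A$-module. It is bijective on tops, so it is bijective. Hence $M\cong M_0\otimes F$ as a bimodule, for a finite-dimensional module $M_0$.

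The finitely generated projective modules over the artinian ring $\Lambda\otimes F^{op}$ have the form $Q\otimes F$. Comparing $p$ with the minimal presentation of $M_0\otimes F$ over this ring, we find that $p\cong q\otimes1$ for some $q:Q_1\to Q_0$. Then $q$ is a direct summand of $p$, so it is rigid. This contradicts the choice of $[Q_0]-[Q_1]$, and proves the claim. The last assertion of the corollary follows from (\ref{T:main}).
\hfill$\square$

\end{document}
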